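\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Lc}{\mathrm{L}^2_{\mathrm{c}}}
\newcommand{\LG}{\mathrm{L}^2_{\mathrm{G}}}
\newcommand{\Hm}{H_{\min}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Continuous integral kernels for Schr\"odinger semigroups\\
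without growth conditions on the potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broderix, Leschke and M\"uller proved that the exponential $\e^{-tH}$ of a magnetic Schr\"odinger operator is a maximal Carleman operator with a continuous Feynman--Kac--It\^o kernel, provided that the scalar potential falls off sub-quadratically. We remove this growth condition. Under local Kato conditions alone, let $T$ be the supremum of the times at which the path integrals, restricted to large balls, stay locally bounded. If $T>0$, then the Schr\"odinger operator is essentially self-adjoint, the restricted integrals converge to a continuous kernel for $t<T$, and $\e^{-tH}$ is the maximal Carleman operator with this kernel for $t<T/2$. Finiteness of a single non-magnetic Brownian-bridge expectation at time $t$ implies $T\ge t$. Without magnetic field, neither $T$ nor $T/2$ can be increased. If the Dirichlet ground-state energy of the ball of radius $R$ behaves like $-\omega^2R^2/2$, then $T\ge\pi/\omega$. For non-positive potentials in at most three dimensions and without magnetic field, also $T\le4/\omega$. Both constants are attained.
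\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The energy of a charged quantum particle in $\R^d$ is described by a Schr\"odinger operator $H=\frac12(\ii\nabla+A)^2+V$ with a vector potential $A$ and a scalar potential $V$. The Feynman--Kac--It\^o formula expresses the integral kernel of $\e^{-tH}$ as an average over Brownian bridges. For Kato-decomposable $V$, in which case $H$ is bounded from below, this formula and the regularity of the kernel are well understood \cite{Sim82,BHL00}. There are extensions to vector bundles and to quantized fields \cite{Gun11,Mat19}.

Constant electric fields, Gaussian random potentials and inverted oscillators lead to operators which are not bounded from below, so that $\e^{-tH}$ is unbounded. Simon \cite{Sim00} showed that the Feynman--Kac formula persists on rapidly decaying functions if $V(x)\ge-\varepsilon|x|^2-C_\varepsilon$ for every $\varepsilon>0$. He also remarked that a quadratic lower bound suffices for small $t$, in line with the theory of parabolic equations with unbounded coefficients \cite{AB67}. Under the sub-quadratic condition, Broderix, Leschke and M\"uller \cite{BLM04} admitted magnetic fields and local singularities and determined $\e^{-tH}$ on its entire domain: it is the maximal Carleman operator induced by a continuous Brownian-bridge kernel. We know of no more general result of this kind. The abstract theory of symmetric semigroups \cite{Nus70,KL81}, applied in \cite{HL24} to white-noise potentials, constructs a self-adjoint generator from a given family of unbounded operators. By itself it does not decide whether the differential expression has other self-adjoint realizations.

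In the present paper we assume nothing about the growth of $A$ and $V$. We attach to them a \emph{lifetime} $T\in[0,\infty]$, up to which the path integrals over large balls remain locally bounded. Theorem~\ref{main} shows that this boundedness alone implies essential self-adjointness, convergence and continuity of the kernel, and the description of $\e^{-tH}$ as a maximal Carleman operator for $t<T/2$. By Theorem~\ref{dichotomy} it is enough to know that one Brownian-bridge expectation converges absolutely. Thus the Feynman--Kac--It\^o formula holds for all times as soon as its right-hand side makes sense for all times. The same theorem shows that the time ranges are optimal for $A=0$. Theorem~\ref{functions} provides continuous kernels for spectral projections and other bounded functions of $H$, even if $T=0$. Theorem~\ref{bounds} estimates the lifetime from both sides by ground-state energies on balls and leads to a necessary and sufficient spectral condition, Corollary~\ref{iff}. Proposition~\ref{examples} shows that the constants are sharp. It also shows that our results cover potentials which fall off arbitrarily fast on most of space, and magnetic path integrals which converge only by cancellation.

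Our main tool is the finite propagation speed of the wave equation. Its use for self-adjointness problems is classical, see \cite{Che77,Oro88} and the recent paper \cite{Mil21}. So is its use for kernels of functions of elliptic operators \cite{Oro77,CGT82}. Here it replaces the Gaussian bounds on which \cite{Sim00,BLM04} rest.

All results are stated and discussed in Section~\ref{sec:results}. The proofs occupy Sections~\ref{sec:wave} to~\ref{sec:examples}.

\section{Results and Comments}\label{sec:results}

\subsection{Basic notation and definitions}

Let $d\ge1$. We write $B_r$ for the open ball of radius $r$ about the origin of $\R^d$ and $\chi_r$ for its indicator function. A hat turns a function into a multiplication operator, and $f_\pm:=\max\{\pm f,0\}$. The scalar product of $\LL^2:=\LL^2(\R^d)$ is antilinear in its first entry, and $\LL^2(B_r)$ is regarded as a subspace of $\LL^2$. The space $\Lc$ consists of the compactly supported elements of $\LL^2$. The space $\LG$ consists of those $\psi$ for which $\e^{a|\cdot|^2}\psi\in\LL^2$ with some $a>0$.

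A \emph{Carleman operator} acts on its domain by a measurable integral kernel $m$ with $m(x,\cdot)\in\LL^2$ for almost all $x$. It is \emph{maximal} if its domain contains every $\psi\in\LL^2$ whose integral transform lies in $\LL^2$.

A function $f$ belongs to the Kato class $\mathcal K$ if $\sup_x\mathbb E_x\int_0^t\dd s\,|f(w(s))|\to0$ as $t\downarrow0$, where $w$ is Brownian motion. It belongs to $\mathcal K_{\mathrm{loc}}$ if $\chi_rf\in\mathcal K$ for all $r$.

\begin{definition}
A pair of Borel functions $A:\R^d\to\R^d$, $V:\R^d\to\R$ has \emph{property} (K) if $|A|^2$, the distributional divergence $\nabla\cdot A$ and $V$ lie in $\mathcal K_{\mathrm{loc}}$.
\end{definition}

Property (K) is assumed throughout. Put $D:=\ii\nabla+A$ and
\[
 h(u,v):=\int\dd x\,\Bigl[\tfrac12\,\overline{Du}\cdot Dv+V\,\overline u\,v\Bigr].
\]
Kato functions are infinitesimally form-bounded relative to $-\Delta$. Hence $h$ is closed and bounded from below on the Sobolev space $W^{1,2}_0(B_R)$.

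\begin{definition}
The \emph{Dirichlet operator} $H_R$ is the self-adjoint operator on $\LL^2(B_R)$ associated with this form, and $\lambda(R):=\inf\operatorname{spec}H_R$. The \emph{minimal operator} $\Hm$ is defined on those compactly supported $u\in W^{1,2}(\R^d)$ for which there is an $f\in\LL^2$ with $h(\varphi,u)=\langle\varphi,f\rangle$ for all $\varphi\in C_0^\infty(\R^d)$. It acts by $\Hm u:=f$.
\end{definition}

\begin{remarks}\label{minimal}
\begin{enumerate}
\item A function with compact support in $B_R$ lies in $\dom(\Hm)$ if and only if it lies in $\dom(H_R)$, and then the two operators agree on it. For $v\in\dom(H_R)$ and real $\eta\in C_0^\infty(B_R)$ one has $\eta v\in\dom(\Hm)$ and
\begin{equation}\label{product}
 \Hm(\eta v)=\eta H_Rv+\ii\nabla\eta\cdot Dv-\tfrac12(\Delta\eta)v .
\end{equation}
Thus $\Hm$ is symmetric, and the elements of its domain with compact support in $B_r$ are dense in $\LL^2(B_r)$.
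\item Suppose, as in \cite{BLM04}, that $|A|^2$, $\nabla\cdot A$ and $V$ are also locally square-integrable. Then $\Hm$ has the same closure as its restriction to $C_0^\infty(\R^d)$. Indeed, let $u\in\dom(\Hm)$ have its support in $B_r$. Then $u$ lies in the domain of the semibounded operator with potentials $(A,\chi_rV)$, for which $C_0^\infty(\R^d)$ is a core \cite[Remark~2.7(ii)]{BHL00}. Multiply an approximating sequence by an $\eta\in C_0^\infty(B_r)$ which equals one near $\supp u$, and use \eqref{product}.
\end{enumerate}
\end{remarks}

Let $\mu_{x,y}^{0,t}$ be the law of the Brownian bridge $b$ from $x$ to $y$ in time $t$, and let
\[
 S_t(A,V;b):=\ii\int_0^t\dd b(s)\cdot A(b(s))+\frac{\ii}{2}\int_0^t\dd s\,(\nabla\cdot A)(b(s))+\int_0^t\dd s\,V(b(s)),
\]
where the first integral is an It\^o integral. Since paths are bounded, property (K) makes $S_t$ almost surely well defined \cite[Sects.~2 and~6]{BHL00}. We introduce the restricted path integral
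\begin{equation}\label{kR}
 k_t^R(x,y):=\frac{\e^{-|x-y|^2/(2t)}}{(2\pi t)^{d/2}}\int_{\{\max|b|<R\}}\mu_{x,y}^{0,t}(\dd b)\;\e^{-S_t(A,V;b)}
\end{equation}
and the unrestricted non-magnetic one
\begin{equation}\label{q}
 q_t(x,y):=\frac{\e^{-|x-y|^2/(2t)}}{(2\pi t)^{d/2}}\int\mu_{x,y}^{0,t}(\dd b)\;\e^{-S_t(0,V;b)}\;\in\;]0,\infty].
\end{equation}
From the theory of bounded semigroups we take the following result.

\begin{proposition}\label{known}
The function $k_t^R$ is an integral kernel of $\e^{-tH_R}$ and is jointly continuous on $]0,\infty[\,\times B_R\times B_R$. There is a constant $C_R$ such that $|k_t^R(x,y)|\le C_R\,t^{-d/2}\,\e^{C_Rt}$ for all $t,x,y$.
\end{proposition}

\begin{proof}
For $d\ge2$ the first sentence is Thm.~6.1 in \cite{BHL00}, applied to $\chi_RV$. The case $d=1$ follows by adding a free coordinate, since both the semigroup and \eqref{kR} then factorize. Moreover, $|k_t^R|$ is dominated by the heat kernel of $-\frac12\Delta+\chi_RV$ on $\R^d$, which obeys the stated bound \cite[Sect.~B.1]{Sim82}.
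\end{proof}

By continuity and dominated convergence, $k^R_t$ is Hermitian, the mapping $x\mapsto k_t^R(\cdot,x)$ is strongly continuous from $B_R$ to $\LL^2$, and
\begin{equation}\label{CK}
 k^R_{t+t'}(x,y)=\langle k_t^R(\cdot,x),k_{t'}^R(\cdot,y)\rangle\qquad\text{for all }x,y\in B_R .
\end{equation}

\begin{definition}
The \emph{lifetime} of the pair $(A,V)$ is
\[
 T\equiv T(A,V):=\sup\Bigl\{t>0:\ \limsup_{R\to\infty}\,\sup_{|x|\le r}k_t^R(x,x)<\infty\ \text{ for all }r>0\Bigr\},
\]
with $\sup\emptyset:=0$. We abbreviate $T_0:=T(0,V)$.
\end{definition}

\subsection{Continuous integral kernels for semigroups and spectral projections}

Our main result is

\begin{theorem}\label{main}
Let $(A,V)$ have property \textup{(K)} and let $T>0$. Then
\begin{enumerate}
\item $\Hm$ is essentially self-adjoint. We denote its closure by $H\equiv H(A,V)$.
\item The limit
\[
 k_t(x,y):=\lim_{R\to\infty}k_t^R(x,y)
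\]
exists locally uniformly on $]0,T[\,\times\R^d\times\R^d$. It is jointly continuous and Hermitian. For $t,t'\in\,]0,T/2[$ the mapping $x\mapsto k_t(x,\cdot)$ is strongly continuous from $\R^d$ to $\LL^2$, and $k_{t+t'}(x,z)=\int\dd y\,k_t(x,y)\,k_{t'}(y,z)$ for all $x,z$.
\item For $0<t<T/2$ the operator $\e^{-tH}$ is the maximal Carleman operator induced by $k_t$, that is,
\begin{gather}
 \dom(\e^{-tH})=\Bigl\{\psi\in\LL^2:\int\dd y\,k_t(\cdot,y)\,\psi(y)\in\LL^2\Bigr\},\label{domain}\\
 \e^{-tH}\psi=\int\dd y\,k_t(\cdot,y)\,\psi(y).\label{FKI}
\end{gather}
The right-hand side of \eqref{FKI} is a continuous function, and $\Lc$ is an operator core for $\e^{-tH}$.
\item For $0<t<T$ and $\varphi,\psi\in\Lc$ one has
\[
 \langle\e^{-tH/2}\varphi,\e^{-tH/2}\psi\rangle=\int\dd x\int\dd y\;\overline{\varphi(x)}\,k_t(x,y)\,\psi(y).
\]
\end{enumerate}
\end{theorem}

By the definition of $T$, the locally uniform convergence in (ii) fails for every $t>T$. The next theorem shows that the hypothesis can be checked on a single path integral, and that $T/2$ is the correct threshold in (iii).

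\begin{theorem}\label{dichotomy}
Let $(A,V)$ have property \textup{(K)}. Then
\begin{enumerate}
\item $q_t(x,y)$ is finite for all $x,y$ if $t<T_0$, and infinite for all $x,y$ if $t>T_0$. In particular, $T_0=\sup\{t>0:q_t(0,0)<\infty\}$.
\item $T(A,V)\ge T_0$. For $t<T_0$ and all $x,y$ one has the absolutely convergent representation
\begin{equation}\label{absolute}
 k_t(x,y)=\frac{\e^{-|x-y|^2/(2t)}}{(2\pi t)^{d/2}}\int\mu_{x,y}^{0,t}(\dd b)\;\e^{-S_t(A,V;b)} .
\end{equation}
\item If $T_0>0$ and $t>T_0/2$, then $\dom(\e^{-tH(0,V)})$ contains no non-negative function other than zero, and $\e^{-tH(0,V)}$ is not a Carleman operator.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Both theorems are proved in Section~\ref{sec:main}. They make no assertion at the thresholds themselves.
\item The modulus of the integrand in \eqref{absolute} does not depend on $A$. Hence $T_0=\infty$ is necessary for \eqref{absolute} to exist as a Lebesgue integral for all $t$, even at one pair $(x,y)$. By the two theorems this necessary condition is sufficient for \eqref{domain}--\eqref{absolute} to hold for all $t>0$.
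\item Thm.~1.10 in \cite{BLM04} establishes \eqref{domain}--\eqref{absolute} when $|A|^2$, $\nabla\cdot A$ and $V$ are in addition locally square-integrable and $V=V_1+V_2$, where $(V_1)_-\in\mathcal K$ and $|V_2(x)|\le\varepsilon|x|^2+v_\varepsilon$ for every $\varepsilon>0$. For these potentials Theorem~\ref{bounds}(i) below gives $T_0=\infty$, and it also recovers the core $\LG$ used there. The pointwise Gaussian bounds of \cite{BLM04} use their global hypotheses and are not generalized here.
\item A recent criterion for uniqueness of the self-adjoint extension is due to Milatovic \cite{Mil21}, who builds on work of Orochko. It assumes a form bound $\Hm\ge-a(|x|)^2$, where $a$ may grow slightly faster than linearly. Theorem~\ref{main}(i) does not restrict the fall-off of $\lambda(R)$ at all, see Proposition~\ref{examples}(iii) and~(iv). It does not contain that criterion, however.
\end{enumerate}
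\end{remarks}

For bounded functions of the Schr\"odinger operator even the condition $T>0$ is superfluous.

\begin{theorem}\label{functions}
Let $(A,V)$ have property \textup{(K)} and let $H$ be any self-adjoint extension of $\Hm$. Let $F$ be a Borel function with $|F(E)|\le C(1+E_+)^{-\alpha}$ for all $E\in\R$, where $\alpha>d/2$. Then
\begin{enumerate}
\item $F(H)$ is a bounded Carleman operator with a continuous kernel $f$, and $\int\dd y\,f(\cdot,y)\,\psi(y)$ is continuous for every $\psi\in\LL^2$.
\item For every $w\in\LL^\infty(\R^d)$,
\[
 \operatorname{Trace}\bigl[\hat w^*|F(H)|^2\hat w\bigr]=\int\dd x\,|w(x)|^2\int\dd y\,|f(x,y)|^2 ,
\]
and both sides are finite if $w$ has compact support. If $F$ is the indicator function of a Borel set which is bounded from above, the inner integral equals $f(x,x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof is given in Section~\ref{sec:wave}. Thm.~1.14 in \cite{BLM04} requires the sub-quadratic condition and exponential decay of $F$. The power $\alpha>d/2$ is the one known for Kato-decomposable potentials and $A=0$ \cite[Thm.~B.7.1]{Sim82}. Carleman estimates for arbitrary self-adjoint extensions, with $A=0$ and $V$ locally bounded from below, go back to Orochko \cite{Oro77}.
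\end{remark}

\subsection{Sharp estimates of the lifetime}

We measure the fall-off of the ground-state energy by
\[
 \omega(A,V):=\limsup_{R\to\infty}\frac{\sqrt{2\,\lambda(R)_-}}{R}\;\in[0,\infty]
\]
and use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{bounds}
Let $(A,V)$ have property \textup{(K)}.
\begin{enumerate}
\item One has $T(A,V)\ge\pi/\omega(A,V)$. Moreover, for each $\Omega>\omega(A,V)$ there is a constant $C$ with the following property. If $0<\Omega t\le\theta<\pi/2$, then
\begin{equation}\label{gauss}
 \bigl\|\e^{\Omega\tan(\theta-\Omega t)|\cdot|^2/2}\,\e^{-tH}\psi\bigr\|_2\le\e^{Ct}\,\bigl\|\e^{\Omega\tan(\theta)|\cdot|^2/2}\,\psi\bigr\|_2 ,
\end{equation}
and every $\psi$ for which the right-hand side is finite lies in $\dom(\e^{-tH})$. In particular, if $\omega(A,V)=0$, then $\LG$ is an invariant core for $\e^{-tH}$ for all $t>0$.
\item Suppose that $V(x)\le\nu^2|x|^2/2+v$ with constants $\nu,v>0$. If $d\ge4$, suppose also that $\ln(1+\|\chi_RV_-\|_\infty)=o(R^2)$ as $R\to\infty$. Then, with $\omega:=\omega(0,V)$,
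\[
 \frac{\pi}{\omega}\;\le\;T_0\;\le\;\frac{4}{\omega}+\frac{2\nu}{\omega^2}.
\]
If $\nu$ can be taken arbitrarily small, for instance if $V\le0$, then $\pi/\omega\le T_0\le4/\omega$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{dichotomy} this gives

\begin{corollary}\label{iff}
Let $A=0$ and let $V$ be as in Theorem~\ref{bounds}\textup{(ii)}. Then \eqref{domain}--\eqref{absolute} hold with a finite kernel for all $t>0$ if and only if $\lambda(R)_-=o(R^2)$. They hold with a finite kernel for some $t>0$ if and only if $\lambda(R)_-=O(R^2)$.
\end{corollary}

The following examples delimit these statements. All of them have property (K).

\begin{proposition}\label{examples}
Let $\omega,\varepsilon\in\,]0,\infty[$ and let $\Psi:[0,\infty[\,\to[0,\infty[$ be any increasing function.
\begin{enumerate}
\item For $V(x)=-\omega^2|x|^2/2$ one has $\omega(0,V)=\omega$ and $T_0=\pi/\omega$.
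\item There is a $V$ with $-\omega^2|x|^2/2\le V(x)\le0$, $\omega(0,V)=\omega$ and $T_0=4/\omega$.
\item There is a locally bounded $V$ with $T_0=\infty$ such that $V(x)=-\Psi(|x|)$ outside a set of volume less than $\varepsilon$.
\item For $d\ge4$ and $A=0$ there is a locally bounded $V\le0$ with $T_0=\infty$ and $\lambda(R)\le-\Psi(R)$ for all $R\ge3$.
\item For $d=2$ there are smooth $A$ and $V$ with $T(A,V)=\infty$ and $T_0=0$.
\end{enumerate}
\end{proposition}

\begin{remarks}
\begin{enumerate}
\item Theorem~\ref{bounds} is proved in Section~\ref{sec:bounds}, and Proposition~\ref{examples} in Section~\ref{sec:examples}.
\item By the first two examples, neither $\pi$ nor $4$ can be improved. By the third, Theorem~\ref{bounds}(ii) needs some upper bound on $V$. By the fourth, it needs an additional hypothesis exactly when $d\ge4$. In the fifth example \eqref{absolute} never converges absolutely, but Theorem~\ref{main} applies for all times.
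\item For singular potentials on bounded domains, Cabr\'e and Martel \cite{CM99} related the finiteness of the ground-state energy to the existence of exponentially bounded positive solutions of the heat equation. Corollary~\ref{iff} is a counterpart for blow-up caused at infinity, without any bound in time.
\end{enumerate}
\end{remarks}

\section{Proof of Theorem \ref{functions}}\label{sec:wave}

The three lemmas of this section are also the basis of the later proofs. For real Lipschitz functions $\eta$ and $u\in W_0^{1,2}(B_R)$, the product rule gives
\begin{equation}\label{ims0}
 h(\eta u,\eta u)=\operatorname{Re}h(\eta^2u,u)+\tfrac12\bigl\||\nabla\eta|\,u\bigr\|_2^2 .
\end{equation}
This leads to a standard weighted estimate of Davies--Gaffney type, cf.\ \cite{Dav92,CS08}.

\begin{lemma}\label{weights}
Let $U\in\LL^\infty(B_R)$ be real with $h(u,u)\ge-\langle u,\hat Uu\rangle$ on $W_0^{1,2}(B_R)$. Let $\rho$ be a real Lipschitz function and let $a\in C^1([0,t])$ be real. If $a'\rho+\frac12a^2|\nabla\rho|^2+U\le C$ on $[0,t]\times B_R$, then
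\[
 \|\e^{a(t)\rho}\,\e^{-tH_R}\psi\|_2\le\e^{Ct}\,\|\e^{a(0)\rho}\psi\|_2\qquad\text{for all }\psi\in\LL^2(B_R).
\]
\end{lemma}

\begin{proof}
Put $v(s):=\e^{a(s)\rho}\,\e^{-sH_R}\psi$. For $s>0$, Eq.~\eqref{ims0} with $\eta=\e^{a(s)\rho}$ yields
\[
 \frac12\frac{\dd}{\dd s}\|v\|_2^2=\int\dd x\,\bigl(a'\rho+\tfrac12a^2|\nabla\rho|^2\bigr)|v|^2-h(v,v)\le C\|v\|_2^2 .\qedhere
\]
\end{proof}

For $s\in\R$ let $c_s(z):=\cos(s\sqrt{2z})$, an entire function of $z$.

\begin{lemma}\label{wave}
Let $\psi\in\LL^2(B_r)$ and $R>r+|s|$. Then
\begin{enumerate}
\item $c_s(H_R)\psi$ lies in $\LL^2(B_{r+|s|})$.
\item If $H'$ is a self-adjoint extension of $\Hm$, or if $H'=H_{R'}$ with $R'\ge R$, then $\psi\in\dom(c_s(H'))$ and $c_s(H')\psi=c_s(H_R)\psi$.
\item If $\Hm^*u=\bar zu$ with $z\in\mathbb C$, then $\langle u,c_s(H_R)\psi\rangle=c_s(z)\langle u,\psi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
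We may assume $s\ge0$. Put $\lambda:=\lambda(R)$ and $L:=2(H_R-\lambda)\ge0$. Let $O_1,O_2\subset B_R$ be open sets at distance $\ell$ and let $\psi_j\in\LL^2(O_j)$. Apply Lemma~\ref{weights} at time $2t$ with $U=-\lambda$, $\rho=\operatorname{dist}(\cdot,O_2)$ and the constant $a=\ell/(2t)$. The result is
\[
 |\langle\psi_1,\e^{-tL}\psi_2\rangle|\le\e^{-\ell^2/(4t)}\,\|\psi_1\|_2\|\psi_2\|_2\qquad(t>0).
\]
For a non-negative self-adjoint operator, these estimates are equivalent to $\langle\psi_1,\cos(s\sqrt L)\psi_2\rangle=0$ for all such $\psi_1,\psi_2$ and $0<s<\ell$ \cite[Thm.~3.4]{CS08}. So $\cos(s\sqrt L)$ enlarges supports by at most $s$. The function $w(s):=c_s(H_R)\psi$ solves the Volterra equation
\[
 w(s)=\cos(s\sqrt L)\psi-2\lambda\int_0^s\dd\sigma\int_0^{s-\sigma}\dd\sigma'\,\cos(\sigma'\sqrt L)\,w(\sigma).
\]
Its iteration series converges in norm, and every term lies in $\LL^2(B_{r+s})$. This proves (i).

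Now suppose first that $\psi\in\dom(\Hm)$ has compact support in $B_r$. Then $w$ is twice strongly continuously differentiable and takes values in $\dom(H_R)$. By (i) and Remark~\ref{minimal}(i), for $0\le\sigma\le s$ we have
\[
 w(\sigma)\in\dom(\Hm),\qquad w''(\sigma)=-2\Hm w(\sigma),\qquad w(0)=\psi,\quad w'(0)=0 .
\]
Hence $y:=\langle u,w\rangle$ solves $y''=-2zy$, which gives (iii). In the situation of (ii), let $P_n$ be the spectral projection of $H'$ for $[-n,n]$. Then $P_nw$ solves $y''=-2H'P_ny$, an equation with a bounded operator as coefficient. Therefore
\begin{equation}\label{Pn}
 P_n\,c_s(H_R)\psi=c_s(H')P_n\psi .
\end{equation}
Both (iii) and \eqref{Pn} extend by continuity to all $\psi\in\LL^2(B_r)$. Since $c_s(H')$ is closed, the limit $n\to\infty$ yields (ii).
\end{proof}

We next construct smeared-out point masses $\gamma_x$ which do not feel the potentials at infinity. They will play the role which the vectors $k_t(\cdot,x)$ have in \cite[Sect.~4]{BLM04}.

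\begin{lemma}\label{gamma}
Let $\alpha>d/2$. There exist a continuous function $G$ on $\R$ with
\begin{equation}\label{Glower}
 G(E)\ge c\,(1+E_+)^{-\alpha/2}\qquad(E\in\R)
\end{equation}
for some $c>0$, and a strongly continuous mapping $\R^d\to\LL^2$, $x\mapsto\gamma_x$, with $\gamma_x\in\LL^2(B_{|x|+1})$, such that the following holds. Let $\psi\in\LL^2(B_r)$, and let $H'$ be a self-adjoint extension of $\Hm$ or an operator $H_R$ with $R>r+1$. Then $\psi\in\dom(G(H'))$ and
\begin{equation}\label{Ggamma}
 G(H')\psi=\int\dd x\;\psi(x)\,\gamma_x .
\end{equation}
If $\alpha>d$, then $x\mapsto\|\gamma_x\|_\infty$ is locally bounded.
\end{lemma}

\begin{proof}
Let $p_t(s):=(2\pi t)^{-1/2}\e^{-s^2/(2t)}$. The function
\[
 J(s):=\frac1{\Gamma(\alpha/2)}\int_0^\infty\dd t\;t^{\alpha/2-1}\e^{-t}p_t(s)
\]
is positive, even and integrable on $\R$, with Fourier transform $(1+k^2/2)^{-\alpha/2}$. Choose a non-zero even function $\vartheta\ge0$ in $C_0^\infty(]-\frac12,\frac12[)$. Its Fourier transform $\widetilde\vartheta$ is a real Schwartz function. Set
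\[
 g:=J\cdot(\vartheta*\vartheta),\qquad G(E):=\int_{-1}^1\dd s\;g(s)\,c_s(E).
\]
For real $k$ we have
\[
 G(k^2/2)=\frac1{2\pi}\int\dd k'\,\bigl(1+(k-k')^2/2\bigr)^{-\alpha/2}\,\widetilde\vartheta(k')^2 .
\]
The ratio of $1+(k-k')^2/2$ to $1+k^2/2$ lies between $(2+k'^2)^{-1}$ and $2+k'^2$. Hence $G(E)(1+E)^{\alpha/2}$ lies between two positive constants for $E\ge0$. For $E\le0$ we have $c_s(E)\ge1$ and so $G(E)\ge G(0)$. This proves \eqref{Glower}.

Fix $R$, and let $a>C_R+|\lambda(R)|$ and $\beta>d/4$. By Proposition~\ref{known} and \eqref{CK}, the norm $\|k_t^R(\cdot,x)\|_2$ is at most a constant times $t^{-d/4}\e^{C_Rt}$. Therefore the Bochner integral
\[
 \xi^{\beta}_x:=\frac1{\Gamma(\beta)}\int_0^\infty\dd t\;t^{\beta-1}\e^{-at}\,k_t^R(\cdot,x)
\]
is a bounded, strongly continuous $\LL^2$-valued function of $x\in B_R$, and
\begin{equation}\label{resolvent}
 (H_R+a)^{-\beta}\psi=\int\dd x\;\psi(x)\,\xi_x^\beta\qquad(\psi\in\LL^2(B_R)).
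\end{equation}
The function $G(E)(E+a)^{\alpha/2}$ is bounded on the spectrum of $H_R$ and thus defines a bounded operator $Q$. With $\gamma_x^R:=Q\xi_x^{\alpha/2}$ we get $G(H_R)\psi=\int\dd x\,\psi(x)\gamma_x^R$.

Now let $\psi\in\LL^2(B_r)$ and $R>r+1$. By Lemma~\ref{wave}, the vector $G(H_R)\psi=\int\dd s\,g(s)c_s(H_R)\psi$ lies in $\LL^2(B_{r+1})$ and does not depend on $R$. Let $\psi$ run through the $\LL^1$-normalized indicator functions of balls shrinking to $x$. Then $G(H_R)\psi\to\gamma_x^R$. So $\gamma_x:=\gamma_x^R$ is independent of $R>|x|+1$ and lies in $\LL^2(B_{|x|+1})$. This proves \eqref{Ggamma} for $H'=H_R$. For a self-adjoint extension $H'$, integrate \eqref{Pn} against $g$ to obtain $G(H')P_n\psi=P_nG(H_R)\psi$, and let $n\to\infty$.

Finally let $\alpha>d$. By \eqref{resolvent}, $(H_R+a)^{-\alpha/4}$ is bounded from $\LL^1$ to $\LL^2$, and by duality from $\LL^2$ to $\LL^\infty$. Hence $G(H_R)=(H_R+a)^{-\alpha/4}Q(H_R+a)^{-\alpha/4}$ is bounded from $\LL^1$ to $\LL^\infty$. The same approximation shows that its norm bounds $\|\gamma_x\|_\infty$ for $|x|<R-1$.
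\end{proof}

\begin{proof}[Proof of Theorem~\ref{functions}]
Let $v\in\dom(G(H))$. Testing $G(H)v$ against elements of $\Lc$ and using \eqref{Ggamma}, we find
\begin{equation}\label{pointwise}
 (G(H)v)(x)=\langle\gamma_x,v\rangle\qquad\text{for almost all }x .
\end{equation}
The functions $F/G$ and $F/G^2$ are bounded by \eqref{Glower}. Hence
\[
 f(x,y):=\langle\gamma_x,(F/G^2)(H)\gamma_y\rangle\qquad\text{and}\qquad f_x:=(\bar F/G)(H)\gamma_x\in\LL^2
\]
depend continuously on $(x,y)$ and on $x$, respectively. Eq.~\eqref{pointwise} with $v=(\bar F/G^2)(H)\gamma_x$ shows that $f_x=\overline{f(x,\cdot)}$. With $v=(F/G)(H)\psi$ it shows that $(F(H)\psi)(x)=\langle f_x,\psi\rangle$ almost everywhere. This proves (i).

Both sides of the identity in (ii) equal the squared Hilbert--Schmidt norm of $\hat w^*F(H)$. The inner integral is $\|f_x\|_2^2$, which is continuous in $x$. It equals $f(x,x)$ if $|F|^2=F$.
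\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{dichotomy}}\label{sec:main}

We fix $\alpha>d$ in Lemma~\ref{gamma} and put $\Phi_t(E):=\e^{-tE}/G(E)$ for $t>0$. By \eqref{Glower}, there are constants $K_t$ with $0<\Phi_t(E)\le K_t(1+\e^{-tE})$ for all $E\in\R$.

\begin{lemma}\label{lifetime}
Let $t>0$.
\begin{enumerate}
\item If $R>|x|+1$, then $k_t^R(\cdot,x)=\Phi_t(H_R)\gamma_x$ and
\begin{equation}\label{diag}
 k_{2t}^R(x,x)^{1/2}=\|\Phi_t(H_R)\gamma_x\|_2\le K_t\bigl(\|\gamma_x\|_2+\|\e^{-tH_R}\gamma_x\|_2\bigr).
\end{equation}
\item The two conditions
\begin{align}
 &\limsup_{R\to\infty}\,\sup_{|x|\le r}k_{2t}^R(x,x)<\infty\quad\text{for all }r,\label{condA}\\
 &\limsup_{R\to\infty}\,\|\e^{-tH_R}\hat\chi_r\|<\infty\quad\text{for all }r\label{condB}
\end{align}
are equivalent. They hold if $t<T/2$, and they imply $t\le T/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
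Apply the bounded operator $\Phi_t(H_R)$ to \eqref{Ggamma}. For $\psi\in\LL^2(B_r)$ and $R>r+1$ this gives
\[
 \int\dd x\,\psi(x)\,\Phi_t(H_R)\gamma_x=\e^{-tH_R}\psi=\int\dd x\,\psi(x)\,k_t^R(\cdot,x).
\]
Both vectors under the integral signs are continuous in $x$, so they coincide. Together with \eqref{CK} this proves (i).

Condition \eqref{condB} implies \eqref{condA} by \eqref{diag}. The converse holds because the squared Hilbert--Schmidt norm of $\e^{-tH_R}\hat\chi_r$ is $\int_{B_r}\dd x\,k_{2t}^R(x,x)$. Since $\e^{-t'E}\le1+\e^{-tE}$ for $0<t'<t$, condition \eqref{condB} passes to smaller times. The last sentence now follows from the definition of $T$.
\end{proof}

The link between waves and heat is provided by two elementary facts. With the Gaussian density $p_t$ from the proof of Lemma~\ref{gamma},
\begin{equation}\label{transmutation}
 \int_\R\dd s\;p_t(s)\,c_s(z)=\e^{-tz},\qquad\quad|c_s(E)|\le\e^{s^2/(2\tau)}\bigl(1+\e^{-\tau E}\bigr)
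\end{equation}
for $z\in\mathbb C$, $E\in\R$ and $t,\tau>0$. The inequality is trivial for $E\ge0$. For $E=-k^2/2$ it follows from $|sk|\le s^2/(2\tau)+\tau k^2/2$. Note that $p_t(s)\,\e^{s^2/(2\tau)}$ is integrable in $s$ if $t<\tau$.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: Essential self-adjointness.} Let $\Hm^*u=\bar zu$ with $z=\pm\ii$, and let $\psi\in\Lc$. Fix $\tau\in\,]0,T/2[$. By Lemma~\ref{lifetime} there is an $M$ with $\|(1+\e^{-\tau H_R})\psi\|_2\le M$ for all large $R$. The functions
\[
 F_R(\zeta):=\langle u,\e^{-\zeta H_R}\psi\rangle
\]
are therefore holomorphic and bounded by $M\|u\|_2$ on the strip $0<\operatorname{Re}\zeta<\tau$. For real $t\in\,]0,\tau[$ we have, by \eqref{transmutation},
\[
 F_R(t)=\int\dd s\;p_t(s)\,\langle u,c_s(H_R)\psi\rangle,\qquad
 |\langle u,c_s(H_R)\psi\rangle|\le M\|u\|_2\,\e^{s^2/(2\tau)} .
\]
For fixed $s$ and large $R$ the scalar product equals $c_s(z)\langle u,\psi\rangle$ by Lemma~\ref{wave}(iii). Dominated convergence gives $F_R(t)\to\e^{-tz}\langle u,\psi\rangle$. By Vitali's theorem the convergence extends to the strip. Hence $\e^{-\zeta z}\langle u,\psi\rangle$ is bounded there. But $|\e^{-\zeta z}|=\e^{\pm\operatorname{Im}\zeta}$ is unbounded, so $\langle u,\psi\rangle=0$. Thus $u=0$, and (i) is proved.

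\emph{Step 2: Convergence of the kernels.} Extend $H_R$ by zero to the orthogonal complement of $\LL^2(B_R)$. For $v\in\dom(\Hm)$, non-real $z$ and large $R$ we have $(H_R-z)^{-1}(H-z)v=v$. By Step~1 the vectors $(H-z)v$ are dense, so $H_R\to H$ in the strong resolvent sense. Consequently $F(H_R)\to F(H)$ strongly for every bounded continuous $F$ \cite[Thm.~VIII.20]{RS}.

We extend this to $\Phi_t$ by a truncation as in \cite[Thm.~3.1]{Sim00}. Fix $r>0$ and $0<t_0<t_1<\tau<T/2$. By Lemma~\ref{lifetime} there is an $M$ with $\|\Phi_\tau(H_R)\gamma_x\|_2\le M$ for $|x|\le r$ and all large $R$. Put $j_n(E):=\min\{1,(E+n+1)_+\}$. The function $j_n\Phi_\tau$ is bounded and continuous, so $\|(j_n\Phi_\tau)(H)\gamma_x\|_2\le M$. By monotone convergence, $\gamma_x\in\dom(\Phi_\tau(H))$ and $\|\Phi_\tau(H)\gamma_x\|_2\le M$.

For $t\in[t_0,t_1]$ we have $0\le(1-j_n)\Phi_t\le\e^{-(\tau-t_1)n}\Phi_\tau$. Hence $\kappa_{t,x}:=\Phi_t(H)\gamma_x$ is well defined, and
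\[
 \|k_t^R(\cdot,x)-\kappa_{t,x}\|_2\le2M\e^{-(\tau-t_1)n}+\bigl\|\bigl[(j_n\Phi_t)(H_R)-(j_n\Phi_t)(H)\bigr]\gamma_x\bigr\|_2 .
\]
The set $\{\gamma_x:|x|\le r\}$ is compact in $\LL^2$, and $\{j_n\Phi_t:t_0\le t\le t_1\}$ is compact in the supremum norm. For fixed $n$ the last term therefore tends to zero uniformly in $(t,x)$ as $R\to\infty$. We conclude that
\begin{equation}\label{L2conv}
 k_t^R(\cdot,x)\to\kappa_{t,x}\quad\text{in }\LL^2,\text{ locally uniformly in }(t,x)\in\,]0,T/2[\,\times\R^d .
\end{equation}
In particular, $x\mapsto\kappa_{t,x}$ is strongly continuous. By \eqref{CK}, $k_t^R(x,y)$ converges locally uniformly on $]0,T[\,\times\R^d\times\R^d$ to
\begin{equation}\label{kkappa}
 k_t(x,y)=\langle\kappa_{t/2,x},\kappa_{t/2,y}\rangle .
\end{equation}
For $t<T/2$, comparison with \eqref{L2conv} shows that $\kappa_{t,x}=k_t(\cdot,x)$. The other assertions of (ii) follow by taking limits in Proposition~\ref{known} and \eqref{CK}.

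Now apply the closed operator $\Phi_t(H)$ to the Bochner integral \eqref{Ggamma}. This is permitted because $\kappa_{t,x}$ is continuous in $x$. For $t<T/2$ and $\psi\in\Lc$ we obtain
\begin{equation}\label{compactFKI}
 \psi\in\dom(\e^{-tH}),\qquad\e^{-tH}\psi=\int\dd y\;\psi(y)\,\kappa_{t,y} .
\end{equation}
Together with \eqref{kkappa} this proves (iv).

\emph{Step 3: The core.} Let $t<T/2$, and let $u\in\dom(\e^{-tH})$ be orthogonal to $\Lc$ in the graph scalar product of $\e^{-tH}$. Fix $\psi\in\Lc$ and $\tau>0$ with $t+\tau<T/2$. With the spectral measure $P$ of $H$, define
\[
 m(\dd E):=(1+\e^{-2tE})\,\langle u,P(\dd E)\psi\rangle .
\]
Since $u\in\dom(\e^{-tH})$ and $\psi\in\dom(\e^{-(t+\tau)H})$, the Cauchy--Schwarz inequality gives
\[
 \int|m|(\dd E)\,(1+\e^{-\tau E})<\infty .
\]
By Lemma~\ref{wave}, $c_s(H)\psi$ lies in $\Lc$ for every $s$. Orthogonality of $u$ to this vector means $\int m(\dd E)\,c_s(E)=0$. Fubini's theorem and \eqref{transmutation} yield $\int m(\dd E)\,\e^{-\zeta E}=0$ for $0<\zeta<\tau$. By analyticity this holds on the whole strip $0<\operatorname{Re}\zeta<\tau$. So the finite measure $\e^{-\tau E/2}m(\dd E)$ has vanishing Fourier transform, and $m=0$. It follows that $\langle u,\psi\rangle=0$. Hence $u=0$, and $\Lc$ is a core.

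\emph{Step 4: Maximality.} Let $X$ be the restriction of $\e^{-tH}$ to $\Lc$. By Step~3, $X^*=\e^{-tH}$. For any $\psi\in\LL^2$ the function
\[
 x\mapsto\langle\kappa_{t,x},\psi\rangle=\int\dd y\;k_t(x,y)\,\psi(y)
\]
is continuous, and \eqref{compactFKI} gives $\langle X\varphi,\psi\rangle=\int\dd x\,\overline{\varphi(x)}\,\langle\kappa_{t,x},\psi\rangle$ for all $\varphi\in\Lc$. Thus $\psi\in\dom(X^*)$ if and only if this function is square-integrable, and then it equals $X^*\psi$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
(i) In this part $A=0$, and we write $q_t^R$ for the kernel \eqref{kR}. It is strictly positive on $B_R\times B_R$ and increases to $q_t$ as $R\to\infty$. For $t<T_0$ the limit is finite by Theorem~\ref{main}(ii). It remains to show that $q_t(x_0,y_0)<\infty$ for one pair $(x_0,y_0)$ implies $t\le T_0$.

Let $0<2s<t$, $\delta:=t/2-s$ and $r>0$. Choose $R_0>\max\{r+1,|x_0|,|y_0|\}$. By continuity, $q_\delta^{R_0}(x_0,\cdot)$ and $q_\delta^{R_0}(\cdot,y_0)$ are at least some $c>0$ on $B_{r+1}$. For $R\ge R_0$, monotonicity in $R$ and \eqref{CK} give
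\[
 q_t(x_0,y_0)\ge q_t^R(x_0,y_0)\ge c^2\int_{B_{r+1}}\!\dd x\int_{B_{r+1}}\!\dd y\;q_{2s}^R(x,y)=c^2\,\|\e^{-sH_R}\chi_{r+1}\|_2^2 .
\]
Since $\alpha>d$, Lemma~\ref{gamma} provides a constant $C$ with $|\gamma_x|\le C\chi_{r+1}$ for all $|x|\le r$. Positivity of the kernel implies $\|\e^{-sH_R}\gamma_x\|_2\le C\|\e^{-sH_R}\chi_{r+1}\|_2$. By \eqref{diag}, $q_{2s}^R(x,x)$ is therefore bounded uniformly in $|x|\le r$ and $R\ge R_0$. Thus $2s\le T_0$, and we let $2s\uparrow t$.

(ii) We have $|\e^{-S_t(A,V;b)}|=\e^{-S_t(0,V;b)}$. Hence $|k_t^R|\le q_t^R$ and $T\ge T_0$. Eq.~\eqref{absolute} follows from (i) by dominated convergence.

(iii) By monotone convergence, the $]0,\infty]$-valued kernels $q_t$ are symmetric and have the semigroup property for all times. Let $0\le\psi\in\dom(\e^{-tH})$, and choose an integer $n$ with $t/n<T_0/2$. The functional calculus gives $\e^{-tH}\psi=(\e^{-tH/n})^n\psi$. Applying \eqref{FKI} $n$ times and using Tonelli's theorem, we get
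\[
 \|\e^{-tH}\psi\|_2^2=\int\dd x\int\dd y\;\psi(x)\,q_{2t}(x,y)\,\psi(y).
\]
As $q_{2t}\equiv\infty$, this forces $\psi=0$.

Suppose that $\e^{-tH}$ had a Carleman kernel $m$. For large $N$ the set $Z:=\{x\in B_N:\|m(x,\cdot)\|_2\le N\}$ has positive volume $|Z|$. Its indicator function $1_Z$ obeys $|\langle 1_Z,\e^{-tH}\varphi\rangle|\le N|Z|\,\|\varphi\|_2$ for all $\varphi\in\dom(\e^{-tH})$. By self-adjointness $1_Z\in\dom(\e^{-tH})$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{bounds}}\label{sec:bounds}

For $j=0,1,2,\dots$ let $\eta_j(x):=\cos\bigl(\frac\pi2(|x|-j)\bigr)$ if $\bigl||x|-j\bigr|\le1$, and $\eta_j(x):=0$ otherwise. Then $\sum_j\eta_j^2=1$ and $\sum_j|\nabla\eta_j|^2=\pi^2/4$ almost everywhere. Summing \eqref{ims0} gives the IMS localization formula
\begin{equation}\label{ims}
 h(u,u)=\sum_{j\ge0}h(\eta_ju,\eta_ju)-\frac{\pi^2}8\,\|u\|_2^2
\end{equation}
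for all compactly supported $u\in W^{1,2}(\R^d)$.

\begin{proof}[Proof of Theorem~\ref{bounds}\textup{(i)}]
Let $\omega(A,V)<\Omega'<\Omega$. There is a constant $C'$ such that $\lambda(j+1)\ge-\Omega'^2(j+1)^2/2-C'$ for all $j\ge0$. On the support of $\eta_j$ we have $j+1\le|x|+2$. Hence \eqref{ims} implies
\[
 h(u,u)\ge-\int\dd x\,\bigl(\tfrac12\Omega^2|x|^2+C\bigr)|u(x)|^2
\]
with a constant $C$ independent of $u$. The function $a(s):=\Omega\tan(\theta-\Omega s)$ solves $a'+a^2+\Omega^2=0$. So Lemma~\ref{weights} with $\rho(x)=|x|^2/2$ gives \eqref{gauss} with $H_R$ in place of $H$, uniformly in $R$. Taking $\theta=\Omega t$, we obtain \eqref{condB} for every $t<\pi/(2\Omega)$. Thus $T\ge\pi/\Omega$, and we let $\Omega\downarrow\omega(A,V)$.

For $\psi\in\Lc$ we have $\e^{-tH_R}\psi\to\e^{-tH}\psi$ in $\LL^2$ by \eqref{L2conv} and \eqref{compactFKI}. So \eqref{gauss} follows from Fatou's lemma. The weight on its left-hand side is at least one and $\e^{-tH}$ is closed. The assertion for general $\psi$ therefore follows by approximating $\psi$ with $\chi_r\psi$.

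Finally let $\omega(A,V)=0$, $t>0$ and $\e^{a_0|\cdot|^2/2}\psi\in\LL^2$ with $a_0>0$. For small $\Omega$ the angle $\theta:=\arctan(a_0/\Omega)$ exceeds $\Omega t$. Then \eqref{gauss} shows that $\e^{-tH}\psi\in\LG$. The space $\LG$ is a core because it contains $\Lc$.
\end{proof}

The upper bound reflects paths which run out to distance $R$ in time $s$, stay where the energy is low, and return. To make this precise we bound a ground state from below at the origin.

\begin{proof}[Proof of Theorem~\ref{bounds}\textup{(ii)}]
Let $A=0$. Only the upper bound remains to be shown, and we may assume $\omega>0$. Fix $\Omega\in\,]0,\omega[$ and a sequence of radii $R\to\infty$ along which $\lambda(R)\le-\Omega^2R^2/2\le-1$. Below, $c$ denotes positive constants independent of $R$.

Put $V^\circ(x):=\nu^2|x|^2/2+v$ and $H^\circ:=-\frac12\Delta+V^\circ$. Define
\[
 W:=\chi_R\,(V^\circ-V)\ge0,\qquad V':=V^\circ-W .
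\]
Then $W\in\mathcal K$, $V'\ge V$, and $V'=V$ on $B_R$. The form sum $H':=H^\circ-\hat W$ is bounded from below and has compact resolvent. Its lowest eigenvalue obeys $\lambda'\le\lambda(R)$ and has a normalized eigenfunction $\phi\ge0$. By part (i), $V'$ has infinite lifetime, so Theorems~\ref{main} and~\ref{dichotomy} apply to $H'$. Hence $\phi$ is continuous, and the kernel $q'_t$ of $\e^{-tH'}$ satisfies $q_t'\le q_t$. Applying the Cauchy--Schwarz inequality to $\e^{-t\lambda'/2}\phi(0)=\int\dd y\,q'_{t/2}(0,y)\phi(y)$, we find
\begin{equation}\label{qphi}
 q_t(0,0)\ge q'_t(0,0)\ge\e^{-t\lambda'}\phi(0)^2 .
\end{equation}

The function $f:=W\phi$ is non-negative and integrable, and it vanishes outside $B_R$. Test the eigenvalue equation with $(H^\circ-\lambda')^{-1}\psi$ for $0\le\psi\in\LL^2$. By Tonelli's theorem this gives
\begin{equation}\label{BS}
 \phi(x)=\int_0^\infty\dd\sigma\;\e^{\sigma\lambda'}\int\dd y\;q^\circ_\sigma(x,y)\,f(y)
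\end{equation}
for almost all $x$, where $q_\sigma^\circ$ is the kernel of $\e^{-\sigma H^\circ}$. By Fatou's lemma and the continuity of $\phi$, the inequality ``$\ge$'' holds at $x=0$. Mehler's formula reads
\[
 q^\circ_\sigma(0,y)=\e^{-v\sigma}\Bigl(\frac{\nu}{2\pi\sinh\nu\sigma}\Bigr)^{d/2}\exp\bigl\{-\tfrac12\nu\coth(\nu\sigma)\,|y|^2\bigr\},
\]
and $\nu\coth(\nu\sigma)\le1/\sigma+\nu$. Fix $0<s<s'$ and keep only $\sigma\in[s,s']$ in \eqref{BS}. We obtain
\begin{equation}\label{phi0}
 \phi(0)\ge c\;\e^{s'\lambda'}\,\e^{-(1/s+\nu)R^2/2}\,\|f\|_1 .
\end{equation}

We claim that $\|f\|_1\ge\e^{-o(R^2)}$. The kernel $q^\circ_\sigma$ is dominated by the free heat kernel, and $\lambda'\le-1$. For $d\le3$, Eq.~\eqref{BS} therefore gives
\[
 1=\|\phi\|_2\le\|f\|_1\int_0^\infty\dd\sigma\;\e^{-\sigma}(4\pi\sigma)^{-d/4},
\]
and the integral is finite. For $d\ge4$, Eq.~\eqref{BS} gives $\|\phi\|_1\le\|f\|_1$. Put $M:=1+\|\chi_RV_-\|_\infty$. Since $V'\ge-M$, we have $\phi=\e^{\lambda'/M}\e^{-H'/M}\phi\le\e\cdot\e^{\Delta/(2M)}\phi$. Hence $1=\|\phi\|_2\le\e\,(M/4\pi)^{d/4}\|f\|_1$. The claim follows because $\ln M=o(R^2)$.

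For $t>2s'$, the estimates \eqref{qphi} and \eqref{phi0} now yield
\[
 q_t(0,0)\ge\exp\Bigl\{\Bigl[\tfrac12(t-2s')\,\Omega^2-\frac1s-\nu\Bigr]R^2-o(R^2)\Bigr\}
\]
along our sequence. So $q_t(0,0)=\infty$ whenever the square bracket is positive. By Theorem~\ref{dichotomy}(i), $T_0\le2s'+2(1/s+\nu)/\Omega^2$. Choose $s=1/\Omega$, let $s'\downarrow s$, and then let $\Omega\uparrow\omega$.
\end{proof}

\section{Proof of Proposition \ref{examples}}\label{sec:examples}

Theorem~\ref{dichotomy}(i) is used throughout to determine $T_0$.

\begin{proof}[Proof of \textup{(i)}]
We have $\lambda(R)\ge-\omega^2R^2/2$. A trial function in a unit ball touching $\partial B_R$ gives $\lambda(R)\le C-\omega^2(R-2)^2/2$ for $R\ge2$. So $\omega(0,V)=\omega$ and $T_0\ge\pi/\omega$. By the sine expansion of the bridge, $\int_0^t\dd s\,b_1(s)^2\ge(t/\pi)^2Z^2$ under $\mu_{0,0}^{0,t}$, with a standard normal variable $Z$. Hence $q_t(0,0)=\infty$ for $\omega t\ge\pi$.
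\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We choose radii with $R_1\ge1$ and $R_{n+1}>R_n+2$. Let $V$ equal $-\omega^2R_n^2/2$ on the unit ball about $(R_n+1,0,\dots,0)$ for each $n$, and zero elsewhere. Then $-\omega^2|x|^2/2\le V\le0$, and $\omega(0,V)=\omega$ as in (i). Theorem~\ref{bounds}(ii) gives $T_0\le4/\omega$.

Let $V_n$ consist of the first $n$ wells, and let $q_t^{(n)}$ be the corresponding value of $q_t(0,0)$. Write $R=R_n$. A bridge can visit the $n$-th well only between the first time $\sigma$ and the last time $\sigma'$ at which $b_1=R$. Let $f_R(s):=R(2\pi s^3)^{-1/2}\e^{-R^2/(2s)}$ be the first-passage density of Brownian motion. By the strong Markov property and time reversal, $(\sigma,t-\sigma')$ has the density $f_R(s_1)f_R(s_2)\,p_{t-s_1-s_2}(0)/p_t(0)$ on the event that the level $R$ is reached. Since $f_R*f_R=f_{2R}$,
\[
 q_t^{(n)}-q_t^{(n-1)}\le\frac{\e^{t\|V_{n-1}\|_\infty}}{(2\pi t)^{d/2}}\int_0^t\dd s\;\frac{2R}{\sqrt{2\pi s^3}}\,\sqrt{\frac t{t-s}}\;\exp\Bigl\{\frac{\omega^2R^2(t-s)}2-\frac{2R^2}s\Bigr\}.
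\]
As $s(t-s)\le t^2/4$, the exponent is at most $-(2-\omega^2t^2/8)R^2/s$. For $t<4/\omega$ the right-hand side therefore tends to zero as $R\to\infty$.

Take a strictly increasing sequence $t_j\to4/\omega$. Choose $R_n$ inductively so large that $q_{t_j}^{(n)}-q_{t_j}^{(n-1)}\le2^{-n}$ for all $j\le n$. By monotone convergence $q_{t_j}(0,0)<\infty$ for all $j$, so $T_0\ge4/\omega$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Choose $\delta_n\in\,]0,\frac12[$ such that the shells $\{n<|x|<n+\delta_n\}$, $n\ge1$, have total volume less than $\varepsilon$. Let $V$ equal a constant $M_n\ge0$ on the $n$-th shell and $-\Psi(|x|)$ elsewhere. Let $I_n(t)$ be the contribution to $q_t(0,0)$ of the paths with $n<\max|b|\le n+1$. It is finite and does not depend on the $M_m$ with $m>n$. For $n\ge1$, each of these paths spends a positive amount of time in the $n$-th shell. By dominated convergence, $I_n(t)\to0$ as $M_n\to\infty$. Choose $M_n$ inductively such that $I_n(j)\le2^{-n}$ for $j=1,\dots,n$. Then $q_j(0,0)=\sum_{n\ge0}I_n(j)<\infty$ for every positive integer $j$.
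\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
Put $E_n:=\Psi(n+3)+n+2$ and $x_n:=(n,0,\dots,0)$ for $n\ge1$, and $V_0:=0$. We obtain $V_n$ from $V_{n-1}$ by subtracting a positive constant on the ball of radius $\delta_n<\frac12$ about $x_n$. Given $\delta_n$, the constant is chosen such that $\inf\operatorname{spec}H(0,V_n)=-E_n$. This is possible by continuity, because $E_n$ is positive and strictly increasing.

For $d\ge4$ the space $C_0^\infty(\R^d\setminus\{x_n\})$ is a core for $-\Delta$ \cite[Thm.~X.11]{RS}, and hence for $H(0,V_{n-1})$. On each of its elements $H(0,V_n)$ and $H(0,V_{n-1})$ agree once $\delta_n$ is small. So $H(0,V_n)\to H(0,V_{n-1})$ in the strong resolvent sense as $\delta_n\to0$. The lower bound $-E_n$ does not depend on $\delta_n$, so the semigroups converge strongly, too. Fix $\delta_n$ such that
\[
 \langle\chi_1,\e^{-jH(0,V_n)}\chi_1\rangle\le\langle\chi_1,\e^{-jH(0,V_{n-1})}\chi_1\rangle+2^{-n}\qquad(j=1,\dots,n).
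\]
Let $V:=\lim_nV_n$. By monotone convergence, $q_j$ is integrable over $B_1\times B_1$ for every positive integer $j$. Hence $T_0=\infty$.

Apply \eqref{ims} to $V_n$, which vanishes outside $B_{n+1}$. The terms with $j\ge n+2$ are non-negative, and in the others $\eta_ju$ lies in $W_0^{1,2}(B_{n+2})$. Since $E_n>\pi^2/8$, the Dirichlet ground-state energy of $V_n$ on $B_{n+2}$ is at most $\pi^2/8-E_n\le-\Psi(n+3)$. As $V\le V_n$, it follows that $\lambda(R)\le-\Psi(R)$ for $n+2\le R\le n+3$.
\end{proof}

\begin{proof}[Proof of \textup{(v)}]
Let $A(x):=\frac16|x|^4(-x_2,x_1)$, so that $\partial_1A_2-\partial_2A_1=|x|^4$, and let $V(x):=-|x|^4/2$. The components of $D$ obey $[D_1,D_2]=\ii|x|^4$. Hence $h(u,u)=\frac12\|(D_1+\ii D_2)u\|_2^2\ge0$ for $u\in C_0^\infty(\R^2)$. Thus $\omega(A,V)=0$, whereas $\omega(0,V)=\infty$. Both claims now follow from Theorem~\ref{bounds}.
\end{proof}

\end{document}
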